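\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\RepCt}{\uRep(\cC,t)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Interpolating partition categories by induction on through-blocks]
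{Semisimplicity and Indecomposables in Partition Categories by Induction on Through-Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of two theorems of Flake and Maa\ss{}en on the
interpolating partition categories $\RepCt$. The first says that for group-theoretical
$\cC$, semisimplicity fails exactly at the non-negative integers $t$. The second
parametrises the indecomposable objects, for every $\cC$ and every $t\neq0$, by
irreducible representations of finite groups. Both follow from one description of the
morphisms modulo partitions with fewer through-blocks. We use neither
semisimplification nor M\"obius functions, and the semisimplicity of Deligne's category
$\uRep(S_t)$, on which the earlier proofs rely, comes out as a special case.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

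The aim of this article is to derive the two main results of \cite{FM20} from elementary
linear algebra and Maschke's theorem. We begin with the origin of the categories in
question.

\medskip

Banica and Speicher \cite{BS09} encoded the representation theory of easy quantum groups
in \emph{categories of partitions}, which are collections $\cC$ of set partitions stable
under a few diagrammatic operations. Raum and Weber \cite{RW16} completed their
classification, in which all but countably many belong to the \emph{group-theoretical}
family. Every $\cC$ and every $t\in\CC$ give rise to a Karoubian category $\RepCt$.
When $\cC$ is the collection $P$ of all partitions, this is the category $\uRep(S_t)$ of
Deligne \cite{De07}, who proved that it is semisimple precisely for $t\notin\NN_0$. Its
indecomposable objects are labelled by Young diagrams \cite{De07,CO11}. Flake and
Maa\ss{}en extended these two facts as follows \cite[Thm.~1.1, Thm.~1.2]{FM20}.

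\begin{theorem}[Theorem~\ref{thm:semisimple}]\label{thm:A}
For a group-theoretical category of partitions $\cC$ and $t\in\CC$, the category
$\RepCt$ is semisimple exactly when $t\notin\NN_0$.
\end{theorem}

The second result involves a set $\cP$ of projective partitions with an equivalence
relation $\sim$ (Definition~\ref{def:P}), a finite group $S(p)$ for each projective
partition $p$ (Lemma~\ref{lem:top}), and an object $\cL_p(V)$ for each irreducible
complex representation $V$ of $S(p)$ (Definition~\ref{def:L}).

\begin{theorem}[Theorem~\ref{thm:indec}]\label{thm:B}
For every category of partitions $\cC$ and every $t\neq0$, the objects $\cL_p(V)$ with
$[p]\in\cP/{\sim}$ and $V\in\Irr(S(p))$ form a complete and irredundant list of the
indecomposable objects of $\RepCt$ up to isomorphism.
\end{theorem}

The proof of Theorem~\ref{thm:A} in \cite{FM20} has two parts. Certain Gram determinants
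are factorised by means of Knop's calculus of M\"obius functions \cite{Kn07}. Their
non-vanishing is then turned into semisimplicity by the theory of semisimplification
\cite{EO18}. The second part requires nilpotent endomorphisms to have trace zero, and
this is imported from the structure theory of $\uRep(S_t)$ in \cite{CO11}. Flake and
Mader \cite{FMa26} recently generalised Theorem~\ref{thm:A} to subcategories of Knop's
tensor envelopes, again with the semisimplicity of the ambient category as an input.
Flake, Heidersdorf and Hull \cite[Thm.~3.11]{FHH26} treat wreath products by
diagonalising the trace pairing and applying semisimplification. For partitions with even
blocks there is also a proof through standard modules and Frobenius reciprocity
\cite{ABKMP26}.

We replace the second part by a short induction. Non-degeneracy of the trace pairing
implies that if $\End(Y)=\CC$, then $Y$ admits no non-zero morphism to any other
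indecomposable. On the other hand, by Maschke's theorem, the radical of the endomorphism
algebra of an indecomposable is spanned by maps factoring through indecomposables with
fewer through-blocks. Inductively, all these radicals vanish. The same filtration gives
Theorem~\ref{thm:B} directly, since we let it run over all objects at once instead of
over one endomorphism algebra at a time. The table compares the two routes.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{3.1cm}|p{5.9cm}|p{4.2cm}|}
\hline
Step & In \cite{FM20} & Here\\
\hline\hline
From Gram matrices to semisimplicity
 & semisimplification; semisimplicity of $\uRep(S_t)$ modulo negligible morphisms
 & induction on through-blocks (Proposition~\ref{prop:criterion})\\
\hline
Gram determinants
 & M\"obius functions, a Galois connection, multiplicativity of Knop's invariants
 & counting colourings (Lemma~\ref{lem:det})\\
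\hline
Indecomposables
 & iterated lifting of idempotents, Rosenberg's lemma, comparison of different tensor powers
 & local endomorphism algebras (Theorem~\ref{thm:indec})\\
\hline
\end{tabular}
\end{center}

\medskip

Most of the individual ideas have a history. Closure under coarsening is due to Raum and
Weber \cite[Lem.~2.3]{RW14}. Projective partitions and the groups $S(p)$ come from
Freslon and Weber \cite{FW16}, and Lemma~\ref{lem:top} is a two-object version of a
computation made there and in \cite{FM20}. Lemma~\ref{lem:det} is an instance of
Lindstr\"om's determinant \cite{Li69}; compare \cite[Thm.~3.1]{BC10}, \cite{Kn07} and
\cite{FMa26}. Playing a non-degenerate trace against a semisimple quotient goes back to
Wenzl's work on Brauer algebras \cite{We88}, which uses the Jones basic construction; see
\cite{GW26} for an axiomatic form. Our induction can also be read as a direct version of
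the known fact that a self-injective quasi-hereditary algebra is semisimple, where
quasi-heredity would be supplied by \cite{BD12}. Finally, Theorem~\ref{thm:B} follows the
Clifford--Munn--Ponizovski\u{\i} pattern from semigroup theory, extended to twisted
category algebras in \cite{LS12}, and filtered Krull--Schmidt categories are used to
classify indecomposables in \cite{FLP21}. What we contribute is the arrangement of these
ideas into a proof that needs none of the accompanying theory. No result from the works
just cited is assumed below.

\medskip

\textbf{Structure of this paper.} Section~2 fixes the notation and proves the two lemmas
on through-blocks which both theorems use. Section~3 is devoted to Theorem~\ref{thm:A}.
Section~4, which is independent of Section~3, contains the proof of Theorem~\ref{thm:B}
and two examples.

\section{Partitions and their interpolating categories}

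This section recalls the definitions and then describes the filtration of $\RepCt$ by
the number of through-blocks.

\subsection{Partitions}

Let $P(k,l)$ be the set of partitions of $k$ upper points $1,\dots,k$ and $l$ lower
points $1',\dots,l'$, and let $\#p$ be the number of blocks of $p$. We write
$p\otimes q$ for juxtaposition and $p^*$ for the reflection exchanging the two rows.
Stacking $p\in P(k,l)$ on top of $q\in P(l,m)$ produces a partition
$q\cdot p\in P(k,m)$ and a number $\ell(q,p)$ of components confined to the middle row.
A \emph{category of partitions} is a family of subsets $\cC(k,l)\subseteq P(k,l)$ which
contains $\id_1=\{\{1,1'\}\}$ and the pair $c=\{\{1',2'\}\}\in P(0,2)$ and is stable
under $\otimes$, $*$ and $\cdot$. It is \emph{group-theoretical} if it contains
\[
 u=\{\{1,2,2',3'\},\{3,1'\}\}\in P(3,3).
\]
Let $c_k\in\cC(0,2k)$ consist of $k$ nested pairs. The \emph{rotation}
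$p\mapsto(\id_k\otimes p)\cdot c_k$ merely relabels the points of $p$. It is a bijection
$\cC(k,l)\to\cC(0,k+l)$, with inverse
$s\mapsto(c_k^*\otimes\id_l)\cdot(\id_k\otimes s)$.

\subsection{The categories \texorpdfstring{$\RepCt$}{Rep(C,t)}}

Consider the $\CC$-linear category with objects $[k]$ for $k\in\NN_0$, in which
$\Hom([k],[l])$ has the basis $\cC(k,l)$ and composition is given by
$qp=t^{\ell(q,p)}\,q\cdot p$. Adjoining finite direct sums and images of idempotents
yields $\RepCt$. Products involving partitions outside $\cC$ are computed in
$\uRep(P,t)$, by the same rule.

Since morphism spaces are finite-dimensional and idempotents split, every object is a
finite direct sum of indecomposables, and the endomorphism algebra of an indecomposable
is local: its non-units form a nilpotent ideal of codimension one. If $f\colon X\to Y$
and $g\colon Y\to X$ have an invertible composite $gf$, then $f$ identifies $X$ with a
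direct summand of $Y$. In particular, $f$ is then an isomorphism if $X$ and $Y$ are
indecomposable. The category is \emph{semisimple} if every non-zero morphism between
indecomposables is an isomorphism; equivalently, it is abelian and every object is a
direct sum of simple objects.

\subsection{Through-blocks}\label{ssec:through}

In this subsection $\cC$ is arbitrary and $t\neq0$.

A \emph{through-block} is a block meeting both rows, and the \emph{rank} $\rk r$ of a
partition $r$ is its number of through-blocks. Every component joining the top and the
bottom of a stacked diagram contains a through-block of each factor, so
$\rk(q\cdot p)\leq\min(\rk p,\rk q)$. Hence the partitions of rank less than $T$ span an
ideal $\cI_T$ of $\RepCt$: a morphism, viewed as a matrix, belongs to $\cI_T$ if its
entries are linear combinations of such partitions. Note that $\cI_0=0$. We define the
\emph{rank} $\rk X$ of a non-zero object as the least $T$ with $\id_X\in\cI_{T+1}$. It
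is invariant under isomorphism and does not increase on passing to a direct summand.

Call $a\in P(k,T)$ \emph{surjective} if $\rk a=T$, that is, if each lower point lies in
a through-block of its own. Then
\begin{equation}\label{eq:surj}
 aa^*=t^{m(a)}\id_T,
\end{equation}
where $m(a)$ counts the remaining blocks of $a$. The surjective elements of $P(T,T)$
form the symmetric group $S_T$.

\begin{definition}
A partition is \emph{projective} if it has the form $p=p_0^*p_0$ with
$p_0\in P(k,T)$ surjective. We fix such a $p_0$ for each $p$; it need not lie in $\cC$
even if $p$ does. By \eqref{eq:surj}, $e_p:=t^{-m(p_0)}p$ is idempotent. For $p\in\cC$
we denote its image by $X_p:=([k],e_p)$, an object of rank $\rk p=T$.
\end{definition}

Numbering the through-blocks of an arbitrary partition $r$ of rank $T$ and cutting them
in the middle, we obtain $r=b^*a$ with $a$ and $b$ surjective. By \eqref{eq:surj}, the
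partitions $p=r^*\cdot r=a^*a$ and $q=r\cdot r^*=b^*b$ are projective of rank $T$, and
\begin{equation}\label{eq:regular}
 re_p=r=e_qr .
\end{equation}
If $r$ lies in $\cC$, so do $p$ and $q$.

\begin{lemma}\label{lem:factor}
\leavevmode
\begin{enumerate}
\item Every morphism in $\cI_T$ is a sum of morphisms which factor through
indecomposables of rank less than $T$.
\item Every indecomposable $X$ is a direct summand of some $X_p$ with $\rk p=\rk X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:regular}, a morphism in $\cI_T$ is a sum of morphisms factoring through
objects $X_p$ with $\rk p<T$. Decomposing these objects gives (1). In particular,
$\id_X$ is a sum of endomorphisms factoring through objects $X_p$ with
$\rk p\leq\rk X$. As $\End(X)$ is local, one of the terms is invertible. So $X$ is a
summand of the corresponding $X_p$, which forces $\rk p=\rk X$.
\end{proof}

\begin{lemma}\label{lem:top}
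Let $p,q\in\cC$ be projective of rank $T$. The partitions $q_0^*\sigma p_0$,
$\sigma\in S_T$, are pairwise distinct, and those lying in $\cC$ form a basis of
$\Hom(X_p,X_q)$ modulo $\cI_T$. Moreover,
\[
 S(p):=\{\sigma\in S_T\mid p_0^*\sigma p_0\in\cC\}
\]
is a group, and $\sigma\mapsto t^{-m(p_0)}p_0^*\sigma p_0$ induces an algebra
isomorphism $\CC S(p)\cong\End(X_p)/\cI_T$.
\end{lemma}

\begin{proof}
The space $\Hom(X_p,X_q)$ is spanned by the partitions
$q\cdot r\cdot p=q_0^*\cdot(q_0\cdot r\cdot p_0^*)\cdot p_0$ with $r\in\cC$. Such a
partition lies in $\cI_T$ unless its middle factor, an element of $P(T,T)$, is a
permutation. Conversely, for $\sigma\in S_T$, the partition $s=q_0^*\sigma p_0$
satisfies $e_qse_p=s$ and $q_0\cdot s\cdot p_0^*=\sigma$ by \eqref{eq:surj}. Thus it has
rank $T$, it determines $\sigma$, and it belongs to $\Hom(X_p,X_q)$ if it lies in $\cC$.
Distinct partitions of rank $T$ are linearly independent modulo $\cI_T$, so the first
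assertion follows. By \eqref{eq:surj}, the stated map is multiplicative on $S_T$. Hence
$S(p)$ is a submonoid, and therefore a subgroup, of $S_T$, and the isomorphism is the
case $q=p$ of the first assertion.
\end{proof}

\section{Semisimplicity}

We first show, for an arbitrary category of partitions, that semisimplicity is governed
by Gram determinants. We then evaluate these in the group-theoretical case.

\subsection{A general criterion}

For partitions of the same set, write $r\leq p$ if $r$ arises from $p$ by merging
blocks, and let $p\wedge q$ be the finest common coarsening of $p$ and $q$. The
\emph{Gram matrices} of $\cC$ are
\[
 G^{(n)}:=\bigl(t^{\#(p\wedge q)}\bigr)_{p,q\in\cC(0,n)},\qquad n\in\NN_0,
\]
where the empty matrix counts as invertible.

Define a linear form $\tr$ on $\End([k])$ by sending a partition to $t^d$, where $d$ is
the number of components left after joining each $i$ to $i'$. For $p,q\in\cC(k,l)$,
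closing up either $q^*p$ or $pq^*$ glues $p$ to $q$ along all $k+l$ points. Therefore
\begin{equation}\label{eq:trace}
 \tr(q^*p)=t^{\#(p\wedge q)}=\tr(pq^*).
\end{equation}
Consequently $\tr(hf)=\tr(fh)$ for $f\colon[k]\to[l]$ and $h\colon[l]\to[k]$, and after
rotation the pairing $(h,f)\mapsto\tr(hf)$ has the matrix $G^{(k+l)}$.

The following criterion appears in \cite[Sec.~3.1]{FM20}. It is here that the original
proof depends on the structure of $\uRep(S_t)$.

\begin{proposition}\label{prop:criterion}
For any category of partitions $\cC$ and any $t\in\CC$, the category $\RepCt$ is
semisimple if and only if all the matrices $G^{(n)}$ are invertible.
\end{proposition}

\begin{proof}
If $G^{(n)}$ is singular, there is a non-zero $f\colon[0]\to[n]$ with $hf=\tr(hf)=0$ for
all $h\colon[n]\to[0]$. A non-zero component of $f$ in a decomposition of $[n]$ is then
a morphism between indecomposables which is not an isomorphism.

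Now let all $G^{(n)}$ be invertible. Then $t\neq0$, because for $t=0$ the non-empty
matrix $G^{(2)}$ is zero. So Section~\ref{ssec:through} applies.

\smallskip
\emph{Step 1: if $X,Y$ are indecomposable and $\End(Y)=\CC$, then every non-zero
$f\colon Y\to X$ is an isomorphism.}
By Lemma~\ref{lem:factor}(2) we may write $Y=([k],e)$ and $X=([l],e')$, so that
$f=e'fe$. Choose $h\colon[l]\to[k]$ with $\tr(hf)\neq0$, and let
$g=ehe'\colon X\to Y$. Then
\[
 \tr(gf)=\tr(ehf)=\tr(hfe)=\tr(hf)\neq0 .
\]
Hence $gf$ is a non-zero element of $\End(Y)=\CC$, and $f$ is an isomorphism.

\smallskip
\emph{Step 2: $\End(X)=\CC$ for every indecomposable $X$.}
We use induction on $T=\rk X$. By Lemma~\ref{lem:factor}(2), $X$ is a summand of some
$X_p$ with $\rk p=T$. By Lemma~\ref{lem:top}, $\End(X)/\cI_T$ is then of the form
$\bar e\,\CC S(p)\,\bar e$ for an idempotent $\bar e$, so it is semisimple by Maschke's
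theorem. Thus the nilpotent ideal of non-units of $\End(X)$ lies in $\cI_T$. If this
ideal were non-zero, Lemma~\ref{lem:factor}(1) would provide a non-zero morphism
$Y\to X$ from an indecomposable of rank less than $T$. By induction and Step~1, this
morphism would be an isomorphism, which is impossible as the ranks differ.

\smallskip
Steps 1 and 2 together say that $\RepCt$ is semisimple.
\end{proof}

\subsection{The group-theoretical case}

The partition $u$ enters only through the next lemma, due to Raum and Weber, whose proof
we include for completeness.

\begin{lemma}\label{lem:coarsening}
If $\cC$ is group-theoretical, $p\in\cC(0,n)$ and $r\leq p$, then $r\in\cC(0,n)$.
\end{lemma}

\begin{proof}
Write partitions without upper points as words, with one letter for each block.
Composing with $c$, $u$ or $c^*$, tensored with identities, shows that $\cC$ is stable
under three moves:
\begin{enumerate}
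\item insert $zz$, where $z$ is a new letter;
\item replace consecutive letters $xyz$ by $zxx$, and identify $y$ with $x$ everywhere;
\item delete consecutive letters $xy$, and identify $y$ with $x$ everywhere.
\end{enumerate}
It suffices to merge two blocks $a$ and $b$ of a word $w_1\,a\,w_2\,b\,w_3$ in $\cC$.
Moves (1) and (2) turn the displayed $a$ into $azz$ and then into $aaa$. Repeating move
(2) carries $aa$ across $w_2$, giving $w_1\,a\,w_2\,aab\,w_3$. Deleting the displayed
$ab$ by move (3) leaves the original word with $b$ identified with $a$.
\end{proof}

Let $(t)_m=t(t-1)\cdots(t-m+1)$, with $(t)_0=1$.

\begin{lemma}\label{lem:det}
If $\cC$ is group-theoretical, then $\det G^{(n)}=\prod_{r\in\cC(0,n)}(t)_{\#r}$.
\end{lemma}

\begin{proof}
For $p,q\in\cC(0,n)$ we have
\[
 t^{\#(p\wedge q)}=\sum_{r\leq p,\ r\leq q}(t)_{\#r}.
\]
Indeed, for $t\in\NN$ the left side counts the colourings of the $n$ points with $t$
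colours that are constant on the blocks of $p$ and of $q$, and the right side sorts them
by their partition $r$ into colour classes. Both sides are polynomials, so the identity
holds for all $t$. By Lemma~\ref{lem:coarsening}, every $r$ in the sum lies in
$\cC(0,n)$. Hence $G^{(n)}=Z^{\mathsf T}DZ$, where $D$ is diagonal with entries
$(t)_{\#r}$, and $Z_{r,p}$ is $1$ for $r\leq p$ and $0$ otherwise. Listing $\cC(0,n)$ by
the number of blocks makes $Z$ unitriangular.
\end{proof}

\begin{theorem}\label{thm:semisimple}
For a group-theoretical category of partitions $\cC$ and $t\in\CC$, the category
$\RepCt$ is semisimple exactly when $t\notin\NN_0$.
\end{theorem}

\begin{proof}
If $t\notin\NN_0$, no factor in Lemma~\ref{lem:det} vanishes. If $t\in\NN_0$, the
partition $c^{\otimes(t+1)}\in\cC(0,2t+2)$ contributes the factor $(t)_{t+1}=0$. Now
apply Proposition~\ref{prop:criterion}.
\end{proof}

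\section{Indecomposables}

Throughout this section, $\cC$ is any category of partitions and $t\neq0$, and all
projective partitions are taken from $\cC$. We decide when two objects $X_p$ are
isomorphic, and then list the summands of $X_p$ of maximal rank.

\subsection{Equivalence of projective partitions}

\begin{definition}\label{def:P}
For projective $p$ and $q$, write $p\sim q$ if $p=r^*\cdot r$ and $q=r\cdot r^*$ for
some $r\in\cC$. Let $\cP$ be the set of projective $p\in\cC(k,k)$, $k\in\NN_0$, which
cannot be written as $b^*\cdot q\cdot b$ with $l<k$, $b\in\cC(k,l)$ and $q\in\cC(l,l)$
projective.
\end{definition}

\begin{lemma}\label{lem:equiv}
For projective $p$ and $q$, the following are equivalent:
\begin{enumerate}
\item $p\sim q$;
\item $X_p\cong X_q$;
\item $p$ and $q$ have the same rank $T$, and $\Hom(X_p,X_q)\not\subseteq\cI_T$.
\end{enumerate}
In particular, $\sim$ is an equivalence relation. The set $\cP$ consists of the
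projective partitions having the fewest points in their class.
\end{lemma}

\begin{proof}
If $r$ is as in Definition~\ref{def:P}, then $r\colon X_p\to X_q$ by
\eqref{eq:regular}, and $r^*r$, $rr^*$ are non-zero multiples of $e_p$, $e_q$. So (1)
implies (2). Isomorphic objects have the same rank $T$, and an isomorphism between them
is not in $\cI_T$, so (2) implies (3). Given (3), Lemma~\ref{lem:top} yields a partition
$r=q_0^*\sigma p_0\in\cC$, and \eqref{eq:surj} gives $r^*\cdot r=p$ and $r\cdot r^*=q$.

If $p=b^*\cdot q\cdot b$ with $q\in\cC(l,l)$ projective, then $r=q\cdot b$ satisfies
$r^*\cdot r=p$, so $p\sim r\cdot r^*\in\cC(l,l)$. Conversely, if $p$ is equivalent to an
element of $\cC(l,l)$, then $p=r^*\cdot\id_l\cdot r$ for some $r\in\cC(k,l)$. This
proves the last assertion.
\end{proof}

Thus every class meets $\cP$, and equivalent elements of $\cP$ have the same number of
points. So $\cP/{\sim}$ is the index set used in \cite{FM20}, and it is also the set of
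classes of all projective partitions.

\subsection{The parametrisation}

For $p\in\cC(k,k)$ projective, let $a\mapsto\bar a$ denote the surjection from
$\End(X_p)=p\End([k])p$ onto $\CC S(p)$ given by Lemma~\ref{lem:top}.

\begin{definition}\label{def:L}
For an irreducible complex representation $V$ of $S(p)$, let $\cL_p(V):=([k],e)$, where
$e\in\End(X_p)$ is a primitive idempotent with $\CC S(p)\,\bar e\cong V$.
\end{definition}

This is the object constructed in \cite{FM20}. The existence of $e$ and the independence
of its choice are part of the theorem.

\begin{theorem}\label{thm:indec}
Let $\cC$ be a category of partitions and $t\neq0$. Then $\cL_p(V)$ is well defined up
to isomorphism, and for any choice of representatives $p$, the assignment
$(p,V)\mapsto\cL_p(V)$ is a bijection
\[
 \bigsqcup_{[p]\in\cP/\sim}\Irr(S(p))\longrightarrow
 \{\text{indecomposable objects of }\RepCt\}/{\cong}.
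\]
\end{theorem}

\begin{proof}
\emph{Step 1: the summands of one $X_p$.}
Put $T=\rk p$, $A=\End(X_p)$ and $\bar A=\CC S(p)$. The indecomposable summands of $X_p$
of rank $T$ are the images of the primitive idempotents $e\in A$ with $\bar e\neq0$. For
such $e$, the algebra $\bar e\bar A\bar e$ is a non-zero quotient of the local algebra
$eAe$. So $\bar e$ is primitive, and $\bar A\bar e$ is irreducible by Maschke's theorem.
Every irreducible representation arises in this way, because a decomposition of $1\in A$
into orthogonal primitive idempotents $e_i$ gives $\bar A=\bigoplus_i\bar A\bar e_i$.

Let $e,f$ be two such idempotents. We have $\bar A\bar e\cong\bar A\bar f$ if and only
if there are $a\in eAf$ and $b\in fAe$ with $\bar a\bar b=\bar e$ and
$\bar b\bar a=\bar f$. This holds if the images of $e$ and $f$ are isomorphic.
Conversely, if it holds, then $ab$ is a unit of the local algebra $eAe$, since its class
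in a non-zero quotient is the identity. So $b$ is an isomorphism between the two images.
Hence $V\mapsto\cL_p(V)$ is a well-defined bijection from $\Irr(S(p))$ onto the
isomorphism classes of indecomposable summands of $X_p$ of rank $\rk p$.

\smallskip
\emph{Step 2: varying $p$.}
By Lemma~\ref{lem:factor}(2), an indecomposable $X$ of rank $T$ is a summand of some
$X_p$ with $\rk p=T$. By Lemma~\ref{lem:equiv}, $p$ may be replaced by the chosen
representative of its class. Suppose that $X$ is also a summand of $X_q$ with
$\rk q=T$. Then $\id_X\notin\cI_T$ factors through the composite $X_p\to X\to X_q$, so
this composite is not in $\cI_T$, and $p\sim q$ by Lemma~\ref{lem:equiv}. Thus $X$
occurs in Step~1 for exactly one class $[p]$.
\end{proof}

We close by recovering two of the known parametrisations, both for $t\neq0$.

\begin{example}
For $\cC=P$, taking $r=p_0$ shows that $p\sim\id_{\rk p}$, and $S(\id_T)=S_T$. So the
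indecomposables of $\uRep(S_t)$ correspond to Young diagrams of all sizes, as in
\cite{De07,CO11}.
\end{example}

\begin{example}
Let $\cC$ consist of the partitions whose blocks all have even size. Call a
through-block of a projective partition odd or even according to its number of upper
points. Then $q_0^*\sigma p_0$ lies in $\cC$ exactly when $\sigma$ matches through-blocks
of equal parity. So the classes $[p]$ correspond to the pairs $(a,b)\in\NN_0^2$ counting
odd and even through-blocks, and $S(p)\cong S_a\times S_b$. The indecomposables are
therefore labelled by pairs of Young diagrams, as in \cite[Sec.~5]{FM20}.
\end{example}

\end{document}
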